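# When does one-bit sampling achieve the Shannon capacity?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A receiver filters a Gaussian channel to the band $f_1\le |f|\le f_2$ and keeps only the signs of its samples. We prove that fast sampling recovers the Shannon capacity if and only if $f_2/f_1\le(7+\sqrt{33})/4$. The threshold is the same at every positive SNR. In baseband, one-bit quantization costs at least a fixed positive number of decibels, uniformly over all SNRs, sampling rates and inputs. In particular, no amount of oversampling restores the baseband capacity per unit energy.

## 1. Model and results

Let $\mathcal B=\{f:f_1\le|f|\le f_2\}$, with $0\le f_1<f_2$. Choose the time unit so that $|\mathcal B|=1$. Let $Z$ be white Gaussian noise filtered to $\mathcal B$, with variance one. The one-bit capacity at SNR $P$ and oversampling factor $L$ is
$$R_L(P)=\liminf_{T\to\infty}\frac1T\sup_X I\big(X;(\operatorname{sgn}(X+Z)(j/L))_{0\le j/L<T}\big).$$
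The supremum is over random real signals with spectrum in $\mathcal B$ and $\mathbb E\int_{\mathbb R}X^2\le PT$. Our upper bounds also hold for the limsup. The unquantized capacity is $R(P)=\frac12\log(1+P)$.

**Previous results.** In baseband ($f_1=0$), Nyquist sampling reduces the low-SNR capacity by the factor $2/\pi$; see [2]. Mezghani, Nossek and Swindlehurst [1] extended this law to MIMO channels with independent noise samples. How much of the loss is unavoidable with a sign quantizer?

Gilbert [3] and Shamai [4] showed that oversampling helps in the absence of noise. Koch and Lapidoth raised the factor $2/\pi$ to $0.747$ with $L=2$ [5]. They also showed that a nonzero threshold can restore the full capacity per unit energy [6]. Further achievable rates with oversampling appear in [7–9]. I know of no earlier upper bound that stays below $R(P)$ uniformly in $L$, at any SNR.

**Theorem 1 (sharp threshold).**

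(a) If $f_2/f_1\le(7+\sqrt{33})/4\approx3.186$, then $\lim_{L\to\infty}R_L(P)=R(P)$ for every $P>0$.

(b) Otherwise, including when $f_1=0$, there is $c>0$ depending only on the band such that
$$R_L(P)\le R(P)-c\Big(\frac P{1+P}\Big)^2\qquad\text{for all }L,P>0.$$

**Theorem 2 (baseband penalty).** If $f_1=0$, there are absolute constants $0<\theta_0\le\theta_1<1$ such that
$$R(\theta_0P)\le\sup_LR_L(P)\le R(\theta_1P)\qquad\text{for all }P>0.$$
Thus the capacity per unit energy is at most $\theta_1$ times its unquantized value at every sampling rate.

**Corollary 3 (MIMO).** Give each real receive branch independent noise and one sign quantizer.

(a) For the bands of Theorem 1(a), the capacity of every fixed frequency-flat MIMO channel tends to its unquantized capacity as $L\to\infty$.

(b) In baseband, the information rate is at most $\theta_1P_r/2$, where $P_r$ is the total mean received signal power. This holds for every $L$, every fading law and any channel state information.

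The threshold comes from Rice's formula. The noise has
$$\rho=2\sqrt{(f_1^2+f_1f_2+f_2^2)/3}$$
zeros per unit time, and the condition in Theorem 1(a) is $\rho\ge1$. This comparison of zeros with degrees of freedom is a known heuristic [11, eq. (41)]; to my recollection it goes back to Good [12]. Part (a) adapts Logan's uniqueness argument for signals narrower than an octave [10]. The main new work is in the two converses.

The constants are not computed. For $f_1>0$ beyond the threshold, the slope at $P=0$ is not determined here.

**Conventions.** Positive constants $c,C$ may change from line to line. Write $M$ for the Hardy–Littlewood maximal operator and $p_\tau(t)=\tau/(\pi(t^2+\tau^2))$ for the Poisson kernel. Standard Hardy-space facts are in [18]. Reproducing a band-limited $v$ by a rapidly decaying kernel gives
$$\sup_{z\in\mathbb C,\ |z-t|\le5}|v(z)|^2\le C\,p_1*v^2(t)\le C\,M(v^2)(t).\tag{1}$$
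We also use Talagrand's inequality [13]: if $\gamma$ is Gaussian with identity covariance, any law $\nu$ can be coupled to $\gamma$ with mean squared distance at most $2D(\nu\|\gamma)$.

## 2. Proof of Theorem 1(a)

**Lemma 4.** Let $Y$ be a centred stationary Gaussian process with bounded spectral density supported in $\mathcal B$. If its mean zero rate exceeds $1$, then $\operatorname{sgn}Y$ determines $Y$ almost surely.

*Proof.* Let $Y_1$ be a conditionally independent copy of $Y$ given $\operatorname{sgn}Y$. It suffices to show that $Y_1=Y$.

The analytic signals $F,F_1$ of $Y,Y_1$ are entire, polynomially bounded on $\mathbb R$, and have spectrum in $[f_1,f_2]$. Put $F^*(z)=\overline{F(\bar z)}$ and $U=F^*F_1-FF_1^*$. The spectrum of $U$ lies in $[-\frac12,\frac12]$, so
$$|U(z)|\le C(1+|z|)^Ce^{\pi|\operatorname{Im}z|}.$$
The real zeros of $Y$ are simple, hence shared by $Y_1$, and $U$ vanishes at them. By ergodicity their density exceeds $1$. Jensen's formula forces $U\equiv0$.

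Almost surely $F$ and $F^*$ have no common zero. Indeed, off the real axis $(F(z),F(\bar z))$ is a nondegenerate smooth Gaussian field with two real parameters and four real components. On the axis, $F$ has one parameter and two components.

Hence $F$ divides $F_1$, and by symmetry $F_1$ divides $F$. The quotient has no zeros, has order at most one, and is real on $\mathbb R$. So $F_1=\pm e^{az+b}F$ with $a,b$ real. The time averages of $|F|^2$ and $|F_1|^2$ have the same finite positive limit, which gives $a=b=0$. Equality of signs gives $Y_1=Y$. ∎

Suppose $\rho\ge1$. Let $\mathcal B'=\{f_1+\beta\le|f|\le f_2\}$, $b=|\mathcal B'|$ and $p=P/b$. Let $X$ be stationary Gaussian with spectral density $p1_{\mathcal B'}$. By Rice's formula, $Y=X+Z$ has zero rate greater than $\rho$.

By Lemma 4, $\mathbb E[X(0)|Y]$ is a function of $\operatorname{sgn}Y$. Its mean squared error is $bp/(1+p)$. A function of finitely many signs $\operatorname{sgn}Y(t_j)$ therefore attains this error to within $\varepsilon$. To estimate $X(t)$, apply that function at the sampling instants nearest to $t+t_j$. For large $L$ this adds at most $\varepsilon$ to the error, uniformly in $t$.

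Expand $X$ in the orthonormal basis of modulated sinc pulses for $\mathcal B'$. Let $X_T$ retain $m=bT-O(1)$ pulses centred in $[0,T]$. Its expected energy outside $[0,T]$ is $o(T)$. Inside, $\mathbb E(X-X_T)(t)^2\to0$ as the distance from the endpoints grows.

Transmit $X_T$, use the estimator away from the endpoints, and set $\hat X=0$ elsewhere. For large $T$,
$$\mathbb E\|X_T-\hat X\|^2\le T\big(bp/(1+p)+3\varepsilon\big).$$
By the Gaussian rate-distortion bound, the mutual information is at least $\frac m2\log\big(mp/\mathbb E\|X_T-\hat X\|^2\big)$. Hence $\liminf_LR_L(P)\ge\frac b2\log(1+P/b)$. Let $\beta\to0$. ∎

For Corollary 3(a), send independent water-filling streams on $\mathcal B'$. Lemma 4 recovers the waveform at every antenna that receives signal. Apply the same estimate to each stream, and add the mutual informations using independence.

## 3. A lower bound on the information lost

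### 3.1 Reduction to trigonometric polynomials

Let $n=\lceil T\rceil$ and $\mathbb T=\mathbb R/n\mathbb Z$. Let $\mathcal T\subset L^2(\mathbb T)$ consist of the real trigonometric polynomials with frequencies within $n^{-1/2}$ of $\mathcal B$. For large $n$, its dimension $d$ satisfies $n\le d\le n+O(\sqrt n)$. Write $\gamma_x=N(x,I)$ on $\mathcal T$ and $\gamma=\gamma_0$. Let $S$ be the whole sign function of $y\in\mathcal T$.

It suffices to bound $I(X;S)$ when $X\in\mathcal T$, $\mathbb E\|X\|^2\le Pn$ and $y\sim\gamma_X$.

To see this, take a cutoff $0\le\chi\le1$ supported in $[0,n]$, smooth on the scale $n^{3/4}$, and equal to one on $[n^{3/4},n-n^{3/4}]$. Project $\chi X$ onto $\mathcal T$. This does not increase energy. By the decay of $\hat\chi$, the projection changes $\chi X$ uniformly by $o(n^{-1})\|X\|$.

Also project onto $\mathcal T$ the white noise generating $Z$, restricted to $[0,n]$. The periodic projection kernel, over a centred period, converges in $L^2(\mathbb R)$ to the ideal filter kernel. So the two outputs differ by $o(1)$ in mean square, uniformly on $[n^{3/4},n-n^{3/4}]$.

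Output samples have bounded densities. For fixed $L$, the expected number of differing sampled signs is therefore $o(n)$. By Fano's inequality the mutual informations differ by $o(n)$. Revealing all of $S$ then removes the dependence on $L$.

### 3.2 Conditioning on the signs

Almost every $y$ has only simple real zeros. Let $\Lambda$ be its zero set and $V=\{v\in\mathcal T:v|_\Lambda=0\}$. The *fibre* of $y$ consists of the polynomials with simple real zeros and the same sign function. It is an open convex cone in $V$.

Choose, as a function of $\Lambda$, a maximal subset $\Lambda_0$ whose evaluation functionals are independent. If $y$ has density $q$, its conditional density on the fibre is proportional to
$$q(y)\prod_{\lambda\in\Lambda_0}|y'(\lambda)|.\tag{2}$$
Indeed, a simple zero has differential $v\mapsto-v(\lambda)/y'(\lambda)$. Locally, $y\mapsto\Lambda_0$ is thus a submersion with kernel $V$. Its normal Jacobian is a function of $\Lambda_0$ divided by the product in (2). The fibres are open in its level sets, since the dimensions agree. So (2) is the coarea formula.

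Fix $x\in\mathcal T$ and $0\le a<1$. Let $\gamma_*=N(0,I/(1-a))$ and $\varphi=\log(d\gamma_x/d\gamma_*)$, so that $\nabla\varphi=x-ay$. A superscript $S$ denotes the law of $S$; note that $\gamma_*^S=\gamma^S$. Define the loss
$$\ell(x)=D(\gamma_x\|\gamma_*)-D(\gamma_x^S\|\gamma^S).$$
Interpolate within the fibres by setting
$$d\nu_s=\frac{e^{-s\varphi}\,d\gamma_x}{\mathbb E_{\gamma_x}[e^{-s\varphi}|S]},\qquad \mathcal V(s)=\mathbb E_{\nu_s}\operatorname{Var}_{\nu_s}(\varphi|S).$$
The law of $S$ does not depend on $s$. Taylor's formula for $s\mapsto\log\mathbb E_{\gamma_x}[e^{-s\varphi}|S]$ gives
$$D(\nu_s\|\gamma_x)=\int_0^su\mathcal V(u)\,du,\qquad D(\nu_s\|\gamma_*)=D(\gamma_x^S\|\gamma^S)+\int_s^1(1-u)\mathcal V(u)\,du.$$
In particular $\ell=\int_0^1(1-u)\mathcal V(u)\,du$. Hence some $s\le\frac12$ satisfies
$$\mathcal V(s)\le3\ell,\qquad D(\nu_s\|\gamma_x)\le\ell,\qquad D(\nu_s\|\gamma_*)\le D(\gamma_x\|\gamma_*).\tag{3}$$
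For random $x$, a single $s$ satisfies (3) on average.

### 3.3 A variance inequality

We bound $\mathcal V$ below using a metric that blows up at the boundary of the fibre. The idea is borrowed from barrier methods and Dikin walks [15, 16].

On each fibre, consider quadratic forms on $V$ of the type
$$\|u\|_y^2=\langle u,H_yu\rangle=\|u\|^2+\int\omega_j(y)Q_j(u)\,dj.$$
Here the $Q_j$ are nonnegative quadratic forms fixed on the fibre, the weights $\omega_j$ are positive and locally Lipschitz, and the integral may include a sum. Call $H$ *$K$-admissible* if:

1. $\|u\|_y^2\ge\|u\|^2+\sum_{\lambda\in\Lambda}(u'(\lambda)/y'(\lambda))^2$.
2. $|\partial_u\log\omega_j|\le K\|u\|_y$ for every $j$ and $u\in V$.
3. Each fibre has a locally Lipschitz function $\mathcal E$ with compact sublevel sets and $|\partial_u\mathcal E|\le K'\|u\|_y$, for some finite $K'$.

Put $\Gamma(y)=\sup_{0\ne u\in V}\langle x-ay,u\rangle^2/\|u\|_y^2$.

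**Lemma 5.** If $H$ is $K$-admissible, then under $\nu_s$, for every $\tau>0$,
$$\mathcal V(s)\ge2\tau\,\mathbb E\Gamma-\tau^2\big((1+2K^2)\mathbb E\Gamma+2a^2d\big),\tag{4}$$
$$a\,\mathbb E\operatorname{tr}H^{-1}\le\Big((K+1)\sqrt d+\sqrt{\mathbb E\|y-x\|^2}\Big)\sqrt{\mathbb E\Gamma}.\tag{5}$$
The expectations may include an average over $x$.

*Proof.* Work on one fibre, with gradients taken in $V$. By (2), the density is proportional to $e^{-W}$, where
$$W=\tfrac12\|y-x\|^2+s\varphi-\sum_{\Lambda_0}\log|y'(\lambda)|.$$
Condition 1 gives $\nabla^2W\le H$.

Let $v=H^{-1}\nabla\varphi$, so that $\|v\|_y^2=\Gamma$. Its derivative is $Dv=\mathsf A-aH^{-1}$, where $\mathsf Au=-H^{-1}(\partial_uH)v$. Cauchy–Schwarz gives
$$\|\mathsf Au\|_y^2\le\int(\partial_u\log\omega_j)^2\,\omega_jQ_j(v)\,dj.$$
Sum over an $H_y$-orthonormal basis and use condition 2. In the corresponding Hilbert–Schmidt norm, $\|\mathsf A\|_{HS}^2\le K^2\Gamma$. Also $\|H^{-1}\|_{HS}^2\le d$.

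For a compactly supported Lipschitz field $w$, put $\delta w=\langle\nabla W,w\rangle-\operatorname{div}w$. Integration by parts gives $\mathbb E\,\delta w=0$ and
$$\mathbb E[\varphi\,\delta w]=\mathbb E\langle\nabla\varphi,w\rangle,\qquad\mathbb E(\delta w)^2=\mathbb E\big[\nabla^2W(w,w)+\operatorname{tr}((Dw)^2)\big].$$
Therefore
$$\operatorname{Var}\varphi\ge\mathbb E\big[2\langle\nabla\varphi,w\rangle-\|w\|_y^2-\|Dw\|_{HS}^2\big].$$
Take $w=\tau\chi(\mathcal E/k)v$, with $\chi$ a smooth cutoff equal to one near zero. Differentiating the cutoff adds a term of Hilbert–Schmidt norm $O(\sqrt\Gamma/k)$. Since $\Gamma\le\|x-ay\|^2$, we may let $k\to\infty$. This proves (4).

In the same limit, $\mathbb E\,\delta w=0$ becomes
$$a\,\mathbb E\operatorname{tr}H^{-1}=\mathbb E\Big[\operatorname{tr}\mathsf A-\langle y-x,v\rangle-s\Gamma+\sum_{\Lambda_0}\frac{v'(\lambda)}{y'(\lambda)}\Big].$$
The bracket is at most $\big((K+1)\sqrt d+\|y-x\|\big)\sqrt\Gamma$. Averaging over fibres and applying Cauchy–Schwarz proves (5). ∎

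## 4. Proof of Theorem 1(b)

Assume $\rho<1$. Partition $\mathbb T$ into unit intervals $J$. Let $N_J$ count the zeros in $J$, and put
$$r=\sqrt{y^2+y'^2},\qquad m_J=\min(1,\inf_Jr).$$
Let $Q_J(u)=C\int_J(u^2+u'^2+u''^2)$, with $C$ chosen so that $u^2+u'^2\le Q_J(u)$ on $J$. Define
$$\|u\|_y^2=\|u\|^2+\sum_J(1+N_J)m_J^{-2}Q_J(u).$$
We have $|y'(\lambda)|\ge m_J$ at zeros in $J$, and $|\partial_um_J|\le Q_J(u)^{1/2}$. So this metric is $2$-admissible, with $\mathcal E=\|y\|+\sum_J\log(1/m_J)$.

Call an event *overwhelming* if it has probability at least $1-e^{-cn}$ for large $n$.

**Lemma 6.** Under $\gamma$, the event $\operatorname{tr}H^{-1}\ge cn$ is overwhelming.

*Proof.* Let $D_J$ be the complex disc of radius $4$ about the midpoint of $J$. Put
$$b_J=1+\sup_{D_J}|y|,\qquad s_J=\log(b_J/m_J).$$
Call $J$ *bad* if $s_J>s_0$, and *good* otherwise. Fix $\delta>0$.

*Bad intervals.* We claim that, for large $s_0$, overwhelmingly
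$$\sum_{J\text{ bad}}s_J\le\delta n.\tag{6}$$
Let $I_J=\int_Jr^{-3/2}$. Since $r$ is $Cb_J$-Lipschitz on $J$, we have $I_J\ge cm_J^{-1/2}/b_J$ whenever $m_J<1$. Thus $s_J\le C+5\log\max(b_J,I_J)$. Given $\tau>0$, a large enough $s_0$ ensures that every bad $J$ has
$$s_J\le12\big(\tau b_J^2+\log(1+\tau I_J)\big).$$
By (1), $\sum b_J^2\le C(n+\|y\|^2)$, which is overwhelmingly at most $Cn$.

If points $t_1,\dots,t_k$ are separated by a large constant, the covariance of $(y(t_i),y'(t_i))_i$ is at least $cI$. To check this, minorize the spectral density by a smooth even bump. The resulting covariance decays rapidly, so its matrix is diagonally dominant. Since $|u|^{-3/2}$ is locally integrable in $\mathbb R^2$, it follows that $\mathbb E\prod_ir(t_i)^{-3/2}\le C^k$.

Split the intervals into a bounded number of classes with this separation. In each class, $\mathbb E\prod_J(1+\tau I_J)\le e^{C\tau n}$. By Markov's inequality, overwhelmingly $\sum_J\log(1+\tau I_J)\le C\tau n$. Taking $\tau$ small proves (6).

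*Counting zeros.* Cauchy's estimate gives a point within distance $1$ of the midpoint of $J$ where $|y|\ge cm_J$. Jensen's formula then gives $N_J\le C(1+s_J)$. So bad intervals contain at most $C\delta n$ zeros.

At a zero in a good interval, $|y'|\ge e^{-s_0}$, while $|y'|,|y''|\le K_0=Ce^{s_0}$ nearby. For a small $\kappa=\kappa(s_0)$, the function $y$ therefore passes monotonically through $[-\kappa,\kappa]$ there. If $\chi$ is the triangular probability density on $[-\kappa,\kappa]$, the number of these zeros is at most
$$\int_{\mathbb T}\chi(y)\min(|y'|,K_0)\,dt.$$
The variables $y(t),y'(t)$ are independent, with variances tending to $1$ and $\pi^2\rho^2$. So this integral has mean at most $(\rho+o(1))n$. It is $C(s_0)\sqrt n$-Lipschitz in $y$. By Gaussian concentration, overwhelmingly $|\Lambda|\le(\rho+C\delta)n$.

*A large subspace.* Let $V'\subset V$ consist of the $u$ that vanish to order $\lceil s_J\rceil$ at the midpoint of every bad $J$. For small $\delta$,
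$$\dim V'\ge(1-\rho-C\delta)n\ge cn.$$
For $u\in V'$ and bad $J$, the Schwarz lemma gives $Q_J(u)\le C\,16^{-s_J}\sup_{D_J}|u|^2$. This absorbs the weight $(1+N_J)m_J^{-2}\le C(1+s_J)e^{2s_J}$. The weights of good intervals are bounded. By (1), $\|u\|_y^2\le C(s_0)\|u\|^2$ on $V'$. The min–max principle finishes the proof. ∎

Now take $a=P/(1+P)$. Scaling $y$ up decreases $H$, so Lemma 6 also holds under $\gamma_*$, uniformly in $P$.

Let $\mathcal D=\frac d2\log(1+P)-I(X;S)$. We have
$$\mathbb ED(\gamma_X\|\gamma_*)\le\tfrac d2\log(1+P),\qquad I(X;S)\le\mathbb ED(\gamma_X^S\|\gamma^S).$$
Hence $\mathbb E\ell(X)\le\mathcal D$. Choose $s$ as in (3), and draw $y$ from $\nu_s$ given $X$. The joint law of $(X,S)$ is unchanged, so the marginal law $\bar\nu$ of $y$ satisfies
$$D(\bar\nu\|\gamma_*)=\mathbb ED(\nu_s\|\gamma_*)-I(X;y)\le\mathcal D.$$

Let $c_0$ be a small constant. If $\mathcal D\ge c_0n$, we are done. Otherwise, by data processing, the event in Lemma 6 has $\bar\nu$-probability at least $\frac12$. Talagrand's inequality and (3) give $\mathbb E\|y-X\|^2\le Cn$.

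Now (5) yields $\mathbb E\Gamma\ge ca^2n$. Then (4), with a small constant $\tau$, yields $3\mathcal D\ge\mathbb E\mathcal V(s)\ge c'a^2n$. ∎

## 5. The baseband converse at low SNR

In baseband, $\mathcal T$ is the space of trigonometric polynomials of degree at most some $N$. Rescale time isometrically so that the period is $n=2N+1$. Under $\gamma$, the samples $y(\tau+k)$, $0\le k<n$, are then independent standard Gaussians for each $\tau$. In this section frequencies are angular, so they lie in $(-\pi,\pi)$.

**Proposition 7.** There is $c>0$ such that, for all large $n$ and all $x\in\mathcal T$,
$$D(\gamma_x^S\|\gamma^S)\le(1-c)\|x\|^2/2.$$

This gives $R_L(P)\le(1-c)P/2$. For $\theta_1$ close to one, that bound is at most $R(\theta_1P)$ on a fixed interval $P\le P_0$. For $P\ge P_0$, use Theorem 1(b) and
$$R(P)-R(\theta_1P)\le\frac{1-\theta_1}{2\theta_1}\,\frac P{1+P}.$$
This proves the upper bound in Theorem 2. Corollary 3(b) follows because, given the received signals, the divergences add over branches.

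To prove the proposition, we show that an almost lossless signal must be weak and concentrated at the band edge. We then exclude such signals.

### 5.1 A metric built from the complex zeros

Put $\zeta=e^{2\pi it/n}$. Almost surely $G=\zeta^Ny$ is a polynomial of degree $2N$ in $\zeta$. Factor it as $G=OB$, with $O$ outer and $B$ the Blaschke product of its zeros in the open unit disc.

The space $\mathcal K=V/y$, once complexified, consists of the rational functions of $\zeta$ whose poles are among the zeros of $G$ off the unit circle. Its orthogonal complement in $L^2(\mathbb T)$ is $\zeta BH^2\oplus\overline{\zeta BH^2}$, where $H^2$ is the Hardy space. Let $\Pi_+$ and $\Pi_{\ge0}$ project onto positive and nonnegative frequencies. The projection onto $\mathcal K$ is
$$\Pi_{\mathcal K}f=\bar B\,\Pi_{\ge0}(Bf)-B\,\Pi_+(\bar Bf).\tag{7}$$
The diagonal of its kernel is
$$\sigma(t)=\max_{0\ne g\in\mathcal K}\frac{|g(t)|^2}{\|g\|^2}=\frac1n+\frac1\pi\Big|\frac{dB}{dt}\Big|.$$
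Define
$$\mathcal N=\sigma\,dt+\sum_{\lambda\in\Lambda}\delta_\lambda,\qquad\mu=y^2dt+\mathcal N,\qquad\|u\|_y^2=\int(u/y)^2\,d\mu.$$

This metric is admissible with an absolute constant. Condition 1 is immediate. For condition 2, the rational Bernstein inequality of Borwein and Erdélyi [14] states that $|g'|\le|dB/dt|\,\|g\|_\infty$ for $g\in\mathcal K$. So $|g|\ge\|g\|_\infty/2$ on an arc of $\sigma$-mass $1/\pi$, and
$$\|u/y\|_\infty^2\le4\pi\|u\|_y^2.$$
The extremal formula for $\sigma$ gives $|\partial_u\log\sigma|\le4\|u/y\|_\infty$. Thus the weights $y'(\lambda)^{-2}$ and $\sigma(t)/y(t)^2$ have logarithmic derivatives at most $6\|u/y\|_\infty$. These bounds extend by continuity to polynomials of lower degree. For condition 3, take $\mathcal E=\log\int(y/y_*+y_*/y)$, with $y_*$ fixed in the fibre.

From now on $a=0$. Then
$$\Gamma=\sup_{0\ne g\in\mathcal K}\frac{|\int xyg\,dt|^2}{\int|g|^2d\mu},\tag{8}$$
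and (3) and (4) give $\mathbb E_{\nu_s}\Gamma\le C\ell$.

### 5.2 Two quantities controlled by $\Gamma$

For a periodic measure $\beta$ and $\operatorname{Im}z>0$, define
$$\mathcal C\beta(z)=\frac1{2\pi i}\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{d\beta(s)}{s-z}=\frac1{2in}\int_{\mathbb T}\cot\frac{\pi(s-z)}n\,d\beta(s).$$
This is the analytic extension of $\Pi_+\beta$ plus half the mean of $\beta$. For real $\beta$, we have $2\operatorname{Re}\mathcal C\beta(t+i)=p_1*\beta(t)$. Let $\mathcal C^*\beta(t)$ be the supremum of $|\mathcal C\beta(z)|$ over the cone $|\operatorname{Re}z-t|\le\operatorname{Im}z$.

**Lemma 8.** Let $\beta$ be a positive measure with $M\beta\le A$ on a closed set $\mathcal G$. Then
$$\int_{\mathcal G}\mathcal C^*(e\beta)^2\,dt\le CA\int|e|^2d\beta.$$
The same holds with $\Pi_+$ or $\Pi_{\ge0}$ in place of $\mathcal C$.

*Proof.* Let $\delta(s)=\operatorname{dist}(s,\mathcal G)$. The image of $\beta$ under $s\mapsto s+i\delta(s)$ is a Carleson measure with constant $CA$. Put
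$$Te(t)=\int_{\mathbb R}e(s)\,p_{\delta(s)}(t-s)\,d\beta(s),$$
where $p_0$ is a point mass. The dual form of Carleson's embedding theorem gives $\|Te\|^2\le CA\int|e|^2d\beta$.

Replacing $e\beta$ by $Te$ preserves the mean and replaces the kernel $1/(s-z)$ by $1/(s-i\delta(s)-z)$. In the cone at $t\in\mathcal G$, these kernels differ by at most $Cp_{\delta(s)}(t-s)$. So $\mathcal C^*(e\beta)\le\mathcal C^*(Te)+C\,T|e|$ on $\mathcal G$. Apply the $H^2$ maximal theorem. ∎

**Lemma 9.** On $\mathcal G_A=\{t:M(y^2)(t)\le A,\ |y(t)|\ge1/A\}$ we have $M\mu\le C_A$.

*Proof.* Fix $t\in\mathcal G_A$. It suffices to bound $p_\tau*\mathcal N(t)$ for all $\tau>0$. Summing over all complex zeros $w$ of $y$, and differentiating $\log O$, gives
$$p_\tau*\mathcal N(t)=\frac1n+\sum_wp_{\tau+|\operatorname{Im}w|}(t-\operatorname{Re}w)=1+\frac1\pi\partial_\tau\big(p_\tau*\log|y|\big)(t).$$
By (1), $|y|\ge1/(2A)$ on a disc of radius $2\tau_0$ about $t$, where $\tau_0=\tau_0(A)$. Hence
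$$p_{\tau_0}*\log|y|(t)\ge\log|G(t+i\tau_0)|\ge-C_A.$$
Since $\log_+|y|\le y^2$, it follows that $p_{\tau_0}*\big|\log|y|\big|(t)\le C_A$.

For $\tau\ge\tau_0$, use the last expression for $p_\tau*\mathcal N$ and $|\partial_\tau p_\tau|\le p_{\tau_0}/\tau_0$. For $\tau<\tau_0$, each term in the sum is at most $9/4$ times its value at $\tau_0$, because $|w-t|\ge2\tau_0$. ∎

Let $\Psi(t)$ be the maximum of $|\mathcal C(xy)(w)|$ over zeros $w$ of $y$ with $|w-t-i|\le\frac12$. Set it to zero if there are none. Then
$$\int_{\mathcal G_A}\big(\Psi^2+|\Pi_{\mathcal K}(xy)|^2\big)\,dt\le C_A\Gamma.\tag{9}$$
Indeed, by (8) there is $e\in\mathcal K$ with $\int e^2d\mu=\Gamma$ such that $xy\,dt-e\mu$ annihilates $\mathcal K$. Hence $\Pi_{\mathcal K}(xy)=\Pi_{\mathcal K}(e\mu)$. At a zero $w$ in the upper half-plane, the cotangent kernel belongs to $\mathcal K$, so also $\mathcal C(xy)(w)=\mathcal C(e\mu)(w)$. Apply (7) and Lemmas 8 and 9.

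This argument works for any real $x\in L^2$, with $\Gamma$ defined by (8).

### 5.3 Proof of Proposition 7

Suppose the proposition fails. There is then a sequence with $n\to\infty$, $E=\|x\|^2>0$ and $\ell=o(E)$. We assume nothing else about the size of $E$.

Data processing against $N(0,(1+E/n)I)$ gives $D(\gamma_x^S\|\gamma^S)\le\frac n2\log(1+E/n)$. Hence $E/n\to0$.

Let $y\sim\nu=\nu_s$, with $s$ from (3). By Talagrand's inequality we can write $y=x+z+\Delta$, with $z\sim\gamma$. We have
$$\mathbb E\|\Delta\|^2=o(E),\qquad\mathbb E\Gamma=o(E),\qquad D(\nu\|\gamma)\le E/2.\tag{10}$$

Let $\alpha=(p_1*x^2)^{1/2}$ be the local amplitude of $x$, so that $\int\alpha^2=E$. Call a sequence of functions $u$ *negligible* if $\int\min(1,|u|^2)=o(E)$. Write $u\approx v$ if $u-v$ is negligible. We use three elementary rules:

- Negligibility is preserved by sums, translations and multiplication by functions bounded by $C\alpha$.
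- If for every $\varepsilon>0$ we have $|u|\le u_\varepsilon+\varepsilon\alpha$ with $u_\varepsilon$ negligible, then $u$ is negligible.
- It suffices to check negligibility on $\{M(x^2)\le A\}$ for each $A$, since the complement has measure at most $CE/A$.

#### Step 1. Testing at a prescribed complex zero

Fix two real Schwartz functions with spectrum in $(-\pi/2,\pi/2)$ and values $1$ and $i$ at the point $i$. By (1), a real combination $h_0$ of their periodizations satisfies
$$h_0(i)=-x(i),\qquad|h_0(s)|\le C\alpha(0)(1+|s|)^{-4}\quad(|s|\le n/2).$$
In particular $\|h_0\|\le C_0\alpha(0)$. The same construction works at every centre $t$. Define
$$\Theta(t)=\max\big\{|\mathcal C(x(x+h))(t+i)|:\ h\in\mathcal T,\ (x+h)(t+i)=0,\ \|h\|\le1+C_0\alpha(t)\big\}.$$

We claim that $\Theta$ is negligible. Fix $A$, a small $\varepsilon$, and a point where $M(x^2)\le A$. Translate that point to $0$, and let $h$ attain $\Theta(0)$.

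The five real functionals given by $u(0),u(i),u'(i)$ are uniformly independent on $\mathcal T$, because their Gram matrix has a positive definite limit. Choose $h_*$ of norm at most $C_A$, with $h_*(i)=0$ and with $h_*(0),h_*'(i)$ sufficiently large. By convexity, replacing $h$ by one of $h\pm h_*$ gives $y_0=x+h$ with $\|h\|\le C_A$ and
$$y_0(i)=0,\qquad|y_0(0)|,\,|y_0'(i)|\ge1,\qquad|\mathcal C(xy_0)(i)|\ge\Theta(0).$$

Consider the symmetric set
$$\mathcal U=\{u:\ p_1*u^2(0)\le\varepsilon^2,\ |\mathcal C(xu)(i)|\le\varepsilon\alpha(0)\}.$$
Its Gaussian measure is bounded below in terms of $\varepsilon$ alone. To see this, project $z$ onto the span of the samples $u(j)$, $|j|\le k$, and the real and imaginary parts of $\mathcal C(xu)(i)$. The last functional has norm at most $C\alpha(0)$. This projection has dimension at most $2k+3$, so its norm is at most $c\varepsilon$ with probability bounded below. For large $k=k(\varepsilon)$, the independent remainder $z_1$ satisfies $\mathbb E\,p_1*z_1^2(0)\le\varepsilon^2/8$.

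Symmetry gives $\gamma(h+\mathcal U)\ge e^{-\|h\|^2/2}\gamma(\mathcal U)$. Stationarity and the weak maximal inequality give $\mathbb P(M(z^2)(0)>A_1)\le C/A_1$. Choose $A_1$ large. With probability at least some $p(A,\varepsilon)>0$, we then have both $z\in h+\mathcal U$ and $M(z^2)(0)\le A_1$.

Suppose this event occurs and $M(\Delta^2)(0)\le\varepsilon^2$. By (1), $|y-y_0|\le C\varepsilon$ on the disc of radius $5$. So $0\in\mathcal G_{A'}$ for some $A'=A'(A,\varepsilon)$. By Rouché's theorem, $y$ has a zero within $C_A\varepsilon$ of $i$. Near $i$, the derivative of $\mathcal C(xy)$ is at most $C\,p_1*|xy|(0)\le C_A\alpha(0)$. At our original point $t$, therefore,
$$\Theta(t)-C_A\varepsilon\alpha(t)\le\Psi(t)1_{\mathcal G_{A'}}(t)+|\mathcal C(x\Delta)(t+i)|.$$

Take positive parts, square, truncate at one, and integrate. Use (9) for $\Psi$. For the last term, use Lemma 8 with $\beta=x^2dt$ and $e=\Delta/x$. The set $\{M(\Delta^2)>\varepsilon^2\}$ has measure at most $C\|\Delta\|^2/\varepsilon^2$. We obtain
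$$p(A,\varepsilon)\int_{M(x^2)\le A}\min\big(1,(\Theta-C_A\varepsilon\alpha)_+^2\big)\le C_{A,\varepsilon}\,\mathbb E\big(\Gamma+\|\Delta\|^2\big)=o(E).$$
Since $\varepsilon$ and $A$ are arbitrary, the claim follows.

#### Step 2. Filters vanishing at the band edge

Let $b$ be a real Schwartz function with spectrum compactly inside $(-\pi,\pi)$. The reciprocal of the periodization $p_1^{\rm per}$ is a trigonometric polynomial of degree one that vanishes at $i$. So, for large $n$,
$$h=b(\cdot-s)^{\rm per}/p_1^{\rm per}$$
lies in $\mathcal T$, vanishes at $i$, and has norm at most $C_b(1+s^2)$. Moreover $2\operatorname{Re}\mathcal C(xh)(i)=\int_{\mathbb R}x(t)b(t-s)\,dt$. Comparing $h_0$ with $h_0+h/\|h\|$ in the definition of $\Theta$ gives
$$\Big|\int_{\mathbb R}x(t)b(t-s)\,dt\Big|\le C_b(1+s^2)\,\Theta(0).\tag{11}$$

Write $m(D)$ for the filter with frequency response $m$. Cauchy–Schwarz gives $|m(D)x|\le C(\|m\|_2+\|m'\|_2)\alpha$. In this Sobolev norm, a smooth function on $[-\pi,\pi]$ vanishing at both endpoints is a limit of functions in $C_c^\infty(-\pi,\pi)$. By (11) and Step 1,
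$$m(D)x\approx0\quad\text{for every smooth }m\text{ with }m(\pm\pi)=0.\tag{12}$$

#### Step 3. The signal is weak

Fix a smooth, real, compactly supported $m_1$ that vanishes on $(-\infty,\pi/2]$ and equals one on $[3\pi/4,\pi]$. Put
$$x_1=m_1(D)x,\qquad x_0=x-x_1-\bar x_1.$$
The product $x_1h_0$ has only positive frequencies, and $\bar x_1h_0$ has only negative ones. By (11), $|x_0(s)|\le C(1+s^2)\Theta(0)$. Hence
$$\mathcal C(xh_0)(i)=-x_1(i)x(i)+O\big(\alpha(0)\Theta(0)\big).$$
Also $|\mathcal C(x^2+xh_0)(i)|\le\Theta(0)$. Applying this at every centre, and then using (12), gives
$$\mathcal C(x^2)(t+i)\approx x_1(t+i)\,x(t+i)\approx e^{-2\pi}x_1(t)^2+|x_1(t)|^2.$$
By (12) again, $x_1(t+\frac12)\approx ix_1(t)$. So the function
$$\Phi(t)=\mathcal C(x^2)(t+i)+\mathcal C(x^2)(t+\tfrac12+i)$$
has negligible imaginary part. It is analytic, has mean $E/n$, and satisfies $\operatorname{Re}\Phi\ge\alpha^2/2$.

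The analytic function $U=\Phi/(1+\Phi)$ has mean $u_0=E/(n+E)$. Thus $\int|U|^2=2\int(\operatorname{Im}U)^2+nu_0^2$. We also have
$$\operatorname{Re}U=\frac{\operatorname{Re}\Phi}{|1+\Phi|^2}+|U|^2,\qquad|\operatorname{Im}U|\le\min(1,|\operatorname{Im}\Phi|).$$
Consequently
$$\int\operatorname{Re}\Phi\,\big(1-|1+\Phi|^{-2}\big)\le2\int\min(1,|\operatorname{Im}\Phi|^2)+\frac{2E^2}n=o(E).$$
It follows that
$$\int\min(\alpha^2,\alpha^4)=o(E).\tag{13}$$

By (13), a negligible function bounded by $C\alpha$ has squared norm $o(E)$. Put $\xi=\zeta^N\bar x_1$. Then $\xi\in H^2$ and $|\xi|\le C\alpha$. From (12) we get $\|x_0\|^2=o(E)$ and $\|\xi'\|^2=o(E)$.

Let $\kappa\to0$ slowly, and set
$$\xi_\circ=\xi\min(1,\kappa/|\xi|),\qquad x_\circ=2\operatorname{Re}(\bar\zeta^N\xi_\circ).$$
By (13),
$$\|\xi-\xi_\circ\|^2+\|x-x_\circ\|^2+\|\xi_\circ'\|^2=o(E),\qquad\|\xi_\circ\|^2=E/2+o(E).\tag{14}$$

#### Step 4. An approximate analytic identity

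Let $f=x_\circ y$. Since $|x_\circ|\le2\kappa$, we have $\mathbb E\|f-x_\circ z\|^2=o(E)$ and $\mathbb E\|f\|^2=O(E)$. We first show that
$$\mathbb E\|\Pi_{\mathcal K}f\|^2=o(E).\tag{15}$$
Replacing $x$ by $x_\circ$ in (8) gives a quantity $\Gamma_\circ\le2\Gamma+2\|x-x_\circ\|^2$. By (9),
$$\|\Pi_{\mathcal K}f\|^2=\langle f,\Pi_{\mathcal K}f\rangle\le\|f\|\sqrt{C_A\Gamma_\circ}+\|f\|\,\|f1_{\mathcal G_A^c}\|.$$
For $A\ge2$, a point outside $\mathcal G_A$ satisfies at least one of
$$M(z^2)>A/4,\qquad|z|<2/A,\qquad M((x+\Delta)^2)>A^{-2}.$$
The first two events have probability $O(1/A)$ at each point. The third set has expected measure $O(A^2E)$. Since $\kappa\to0$,
$$\mathbb E\int_{\mathcal G_A^c}x_\circ^2\le CE/A+o(E).$$
Cauchy–Schwarz, with $\mathbb Ez(t)^4=3$, gives $\mathbb E\|f1_{\mathcal G_A^c}\|^2\le CE/\sqrt A+o(E)$. Letting $A\to\infty$ proves (15).

Next write $f=u+\bar u$, where $u=\bar\xi_\circ G$. The nonpositive frequencies of $u$ have expected energy $o(E)$. Indeed, the part coming from $x+\Delta$ has expected energy $O(\kappa^2E)$. If $\xi_\circ=\sum c_j\zeta^j$, the part coming from $z$ contributes at most
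$$\sum_j(|j|+1)|c_j|^2\le\|\xi_\circ\|\|\xi_\circ'\|+\|\xi_\circ\|^2/n=o(E).$$
So $\mathbb E\|u-\Pi_+f\|^2=o(E)$. Since $\Pi_+f=\Pi_+\Pi_{\mathcal K}f+B\,\Pi_+(\bar Bf)$, we obtain from (15)
$$\bar\xi_\circ G=Bh+e,\qquad h\in\zeta H^2,\qquad\mathbb E\|e\|^2=o(E).\tag{16}$$

We now use an outer function, as in Szegő's prediction theorem. Fix $0<\eta<1$, and put
$$\psi=\log_+(\eta/|y|),\qquad F=\exp(-2\mathcal C\psi).$$
Then $F$ is outer, with $|F|=\min(1,|y|/\eta)$ on $\mathbb T$. Hence $F/O$ is analytic and bounded by $1/\eta$.

Multiply (16) by $\xi F/G$ and integrate. The term $\int h\xi F/O$ vanishes, because its integrand has only positive frequencies. With (14), this gives
$$\mathbb E\Big|\int|\xi_\circ|^2F\Big|=o(E).\tag{17}$$

#### Step 5. The outer function is close to one

We prove that
$$\mathbb E\int|\xi_\circ|^2|1-F|\le\big(C\sqrt\eta+o(1)\big)E.\tag{18}$$
For small $\eta$, this contradicts (14) and (17).

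Fix $\tau\in[0,1)$ and reveal the samples $y(\tau+k)$ in order. Let $q_k$ be the conditional density of the $k$th sample under $\nu$, relative to $N(0,1)$. Write $\mathbb E_0$ for integration of this sample against $N(0,1)$. Put $\iota(q)=q\log q-q+1$ and $D_k=\mathbb E_0\iota(q_k)$. The chain rule and (10) give $\sum_k\mathbb ED_k\le E/2$.

Under $N(0,1)$, the probability that $\psi>s$ is at most $\eta e^{-s}$. Hence $\mathbb E_0\psi\le\eta$ and $\mathbb E_0[\psi^2e^{\psi/2}]\le C\eta$. At the point $\tau+k$, decompose
$$\psi=\mathbb E_0\psi+\psi_1+\psi_2+\psi_3,$$
where
$$\psi_3=\psi\,1\{q_k>2e^{\psi/2}\},\qquad\psi_2=\mathbb E[\psi-\psi_3\,|\,\text{past}]-\mathbb E_0\psi.$$
The three parts have the following properties.

- For each $\tau$, the $\psi_1(\tau+k)$ are martingale differences. Their variances are at most $2\mathbb E_0[\psi^2e^{\psi/2}]\le C\eta$.
- Let $\tilde q=q_k1\{q_k\le2e^{\psi/2}\}$. Then $\psi_2=\mathbb E_0[\psi(\tilde q-1)]$ and $(\tilde q-1)^2\le Ce^{\psi/2}\iota(q_k)$. Cauchy–Schwarz gives $\psi_2^2\le CD_k$. So $\mathbb E\int\psi_2^2\le CE$.
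- Where $\psi_3\ne0$, we have $\psi q_k\le2q_k\log q_k\le C\iota(q_k)$. So $\mathbb E\int\psi_3\le CE$.

Now use $|1-F|\le2\min(1,|\mathcal C\psi|)$. The constant term contributes $O(\eta E)$ to (18).

For a unit interval $J$, we have $\mathbb E\int_J|\mathcal C\psi_1|^2\le C\eta$. For the part of $\psi_1$ on $3J$, this is the $L^2$ bound for $\mathcal C$. For the rest, use martingale orthogonality for each $\tau$, square summability of the kernel, and Minkowski's inequality in $\tau$. Since $\sum_J\sup_J|\xi_\circ|^2\le C\int\alpha^2$, the contribution of $\psi_1$ is $O(\sqrt\eta E)$.

The contribution of $\psi_2$ is at most $C\kappa\|\xi_\circ\|\,\mathbb E\|\psi_2\|=o(E)$.

By the weak $(1,1)$ inequality, the set $\{|\mathcal C\psi_3|>\eta\}$ has expected measure $O(E/\eta)$. So $\psi_3$ contributes $O(\eta E+\kappa^2E/\eta)$.

This proves (18), and with it Proposition 7. ∎

## 6. The lower bound in Theorem 2

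We modulate the zeros of a tone, following an idea of Bar-David [17] and Shamai [4]. Dilate time by $1+\delta$, so that the band is slightly larger than $[-\frac12,\frac12]$. We let $\delta\to0$ at the end.

Let $g(t)=\cos(\pi t)/(1-4t^2)$, which has spectrum in $[-\frac12,\frac12]$. Put
$$w(t)=\sum_{k=1}^{n-2}u_k\,g(t-k-\tfrac12),$$
with independent $u_k$ uniform on $[-c_0,c_0]$. Choose $c_0$ so that $|w|,|w'|\le1/10$ always. Since $w(k)=\frac\pi4(u_k+u_{k-1})$, the vector $(w(1),\dots,w(n-2))$ has differential entropy at least $-Cn$.

Send $\sqrt{P/2}\,\big(\chi(t)\sin\pi t+w(t)\big)$. Here $\chi$ is $1_{[0,n]}$ convolved with a nonnegative Schwartz kernel of integral one and sufficiently narrow spectrum. This input meets the band and power constraints.

On $[k-\frac12,k+\frac12]$, the function $\sin\pi t+w(t)$ has one zero $t_k$. It satisfies $|t_k-k|\le1/20$, and the function has modulus at least $c|t-t_k|$ on that interval. For $L\ge1$, counting the positive samples there estimates $t_k$ with mean squared error $O(P^{-1}+L^{-2})$, apart from $o(n)$ intervals near the endpoints.

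Kadec's $1/4$ theorem gives $\|v\|^2\le C\sum_kv(t_k)^2$ for every $v\in L^2(\mathbb R)$ with spectrum in $[-\frac12,\frac12]$, uniformly over such nodes. If $\tilde w$ is another member of the family, with zeros $\tilde t_k$, then $|(w-\tilde w)(t_k)|\le4|t_k-\tilde t_k|$.

Choose the member $\hat w$ whose zeros are closest in $\ell^2$ to the estimates. Then
$$\mathbb E\|w-\hat w\|^2\le Cn(P^{-1}+L^{-2})+o(n).$$
The maximum-entropy bound now gives
$$R_L(P)\ge\tfrac12\log\big(c\min(P,L^2)\big).$$
Binary signalling at the Nyquist rate gives $R_1(P)\ge c\min(P,1)$. Together these bounds imply $\sup_LR_L(P)\ge R(\theta_0P)$ for an absolute $\theta_0>0$. ∎
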